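\documentclass[onecolumn]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Exact distance to superstatistics: finite environments and the cost of negative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system that shares a fixed energy with an environment of positive heat capacity is known not to be a mixture of canonical ensembles. We determine how far it is from all such mixtures, and also from all signed mixtures whose weights have absolute sum at most $\Lambda$. For a system of constant heat capacity in a Gaussian environment, or in an ideal gas of integer heat capacity, we obtain the total variation distance exactly, at every size and for every $\Lambda$, as a supremum over two real parameters. For any system with Gaussian energy fluctuations in the thermodynamic limit, the distance converges to an explicit function of $\Lambda$ and of the ratio $r$ between the heat capacities of system and environment. This function never vanishes and decays as $\Lambda^{-1/r}$. Reaching a small error $D$ requires $\Lambda\sim r^r(1+r)^{-1-r}\,(2/(\pi D))^r$, with both the exponent and the constant being sharp.
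\end{abstract}

\maketitle

\section{Introduction}

A system whose surroundings are not much larger than itself does not follow the canonical distribution. One way of correcting that distribution is superstatistics~\cite{Beck2003}, which averages it over a random inverse temperature and has been applied to small systems for this purpose~\cite{Dixit2013}. Davis~\cite{Davis2022} showed that the correction cannot be exact for a part of an isolated system if the remainder has positive heat capacity.

Later work has classified steady states by a temperature covariance~\cite{Davis2022b}, found the same obstruction in the Ising chain~\cite{Farias2023}, and proposed criteria for a superstatistical representation based on the fundamental temperature~\cite{Davis2026} or on a moment problem~\cite{Aguilera2026}. These studies ask whether an exact representation with positive weights exists. The closest quantitative result is due to Diaconis and Freedman~\cite{Diaconis1988}, who found the asymptotic distance between independent variables conditioned on their sum and their canonical approximation, and also treated positive mixtures. None of this settles what happens if the weights may be negative. The question is a natural one, because signed weights completely repair the analogous failure of de Finetti's theorem for finite sequences~\cite{Kerns2006}.

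Here we replace the impossibility statement of Ref.~\cite{Davis2022} by the exact value of the smallest error, for any prescribed amount of negative weight, ordinary superstatistics being the case where this amount is zero. The main results are the finite-size formula (\ref{eq:main}), its universal thermodynamic limit (\ref{eq:limit})--(\ref{eq:universal}), and the sharp decay law (\ref{eq:decay}). The proof of (\ref{eq:main}) compares an arbitrary observable with a periodic step function by counting sign changes. That idea comes from Kolmogorov's inequality for derivatives~\cite{Kolmogorov1939} and its asymmetric version by H\"ormander~\cite{Hormander1954}, and it has long been used with variation-diminishing kernels in approximation theory~\cite{Mairhuber1959,Pinkus1985}. We prove the version that we need in full.

\section{Superstatistics with signed weights}

Consider a \emph{target} system with Hamiltonian $H(\bm x)$, density of states $\Omega_H(E)$ and partition function $Z(\beta)$, finite for all $\beta>0$. We set $k_B=1$. A steady state $S$ has microstate density $\rho(H(\bm x))$, and $\beta_F\defeq-\partial_E\ln\rho$ is its fundamental inverse temperature. We wish to approximate $\rho$ by
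\begin{equation}
\rho_\mu(E)\defeq\int_0^\infty\mu(d\beta)\,\frac{e^{-\beta E}}{Z(\beta)},\qquad \int_0^\infty\mu(d\beta)=1,
\end{equation}
where $\mu$ is a real measure. Its negative part has mass at most $\eta$ precisely when
\begin{equation}
\|\mu\|\defeq\int|\mu|(d\beta)\le\Lambda,\qquad \Lambda\defeq1+2\eta .
\end{equation}
The quantity of interest is the smallest total variation distance that can be reached,
\begin{equation}
\label{eq:D}
D(\Lambda)\defeq\inf_{\|\mu\|\le\Lambda}\frac12\int dE\,\Omega_H(E)\,|\rho(E)-\rho_\mu(E)|
=\inf_{\|\mu\|\le\Lambda}\ \sup_{0\le g\le1}\Big[\langle g\rangle_S-\int\mu(d\beta)\langle g\rangle_\beta\Big],
\end{equation}
where $g$ is a function of the energy and $\langle g\rangle_\beta$ is its canonical average. The two expressions agree because $\rho$ and $\rho_\mu$ are both normalized. In particular, $D(1)$ is the distance from $S$ to the set of all superstatistical models.

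For a given $g$, the integral over $\mu$ is largest when the weight $1+\eta$ is placed where $\langle g\rangle_\beta$ is greatest and the weight $-\eta$ where it is least. Every observable with $0\le g\le1$ therefore gives a bound,
\begin{equation}
\label{eq:weak}
D(\Lambda)\ge\langle g\rangle_S-(1+\eta)\sup_\beta\langle g\rangle_\beta+\eta\inf_\beta\langle g\rangle_\beta .
\end{equation}

\section{A target in a finite environment}
\label{sec:general}

Let the target share a total energy $E_0$ with an environment whose density of states is $\Omega_G$, the two energies being additive. Then
\begin{equation}
\rho(E)\propto\Omega_G(E_0-E).
\end{equation}
A positive heat capacity of the environment makes $\ln\rho$ strictly concave, whereas $\ln\rho_\mu$ is convex if $\mu\ge0$. This is the argument of Ref.~\cite{Davis2022}. It does not extend to signed weights. For instance, $\rho\propto2e^{-E}-e^{-2E}$ is a signed mixture of two canonical ensembles, although $\beta_F=(2-2e^{-E})/(2-e^{-E})$ is positive and increasing for $E>0$.

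There is nevertheless a general obstruction when the environment has a ground state, so that $\rho$ vanishes above some energy. Suppose that the spectrum of the target starts at zero, and that $\Omega_H$ is a function which is positive on a set of positive measure above that energy. Then \emph{$D(\Lambda)>0$ for every finite $\Lambda$}, whatever the Hamiltonian and the sign of the heat capacity.

To see this, note that $Z(\beta)\ge e^{-\beta\epsilon}\int_0^\epsilon\Omega_H\,dE$ for every $\epsilon>0$. Hence $e^{-\beta E}/Z(\beta)$ is bounded uniformly in $\beta$ on each half-plane $\mathrm{Re}\,E\ge\epsilon$, and for fixed $E$ it extends continuously to $\beta\in[0,\infty]$. If $D(\Lambda)=0$, a minimizing sequence has a weak limit point $\mu$ on this compact interval, and $\rho=\rho_\mu$ almost everywhere on the set where $\Omega_H>0$. But $\rho_\mu$ is analytic for $\mathrm{Re}\,E>0$ and vanishes on a real set of positive measure. It is then identically zero, which contradicts the normalization of $\rho$.

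This argument gives no value for $D(\Lambda)$. We now turn to its computation.

\section{Targets of constant heat capacity}
\label{sec:models}

We take $\Omega_H\propto E^{a-1}$, where $a=cN$ for $N$ particles of specific heat $c$, and the two environments considered in Ref.~\cite{Davis2022},
\begin{subequations}
\begin{align}
\label{eq:gas}
\rho(E)&\propto(E_0-E)_+^{\,b-1},\\
\label{eq:gauss}
\rho(E)&\propto\exp\big(-(\beta_0E)^2\big).
\end{align}
\end{subequations}
The first is an ideal gas, with $b=3N_e/2$ for $N_e$ particles. The second is a Gaussian ensemble~\cite{Challa1988}, taken on $E\in[0,\infty)$ as in Ref.~\cite{Davis2022}.

Let $X_z$ denote a gamma variable of shape $z$ and unit scale, and $B_{a,b}$ a beta variable. The energy is distributed as $X_a/\beta$ in the canonical ensemble, as $E_0B_{a,b}$ in (\ref{eq:gas}), and as $\sqrt{X_{a/2}}/\beta_0$ in (\ref{eq:gauss}). We use the variables
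\begin{equation}
y\defeq\ln E,\qquad x\defeq-\ln\beta ,
\end{equation}
and call $p(y)$ the density of $y$ in the state $S$. The canonical density of $y$ is $K(y-x)$, where $K$ is the density of $\ln X_a$, so that a change of temperature is a translation.

From $\langle X_z^{\,ik}\rangle=\Gamma(z+ik)/\Gamma(z)$, the beta integral and the duplication formula one has the classical identities in distribution
\begin{equation}
\label{eq:factor}
X_a=B_{a,b}\,X_{a+b},\qquad X_a=2\sqrt{X_{a/2}\,X_{(a+1)/2}},
\end{equation}
with independent factors. In both models, therefore, $K$ is the convolution of $p$ with another probability density $R$. We define the averaging operator
\begin{equation}
(\cP g)(x)\defeq\int dy\,p(y)\,g(x+y),
\end{equation}
and likewise $\cR$ and $\cK$ from $R$ and $K$. Then
\begin{equation}
\label{eq:KRP}
\langle g\rangle_S=\cP g(0),\qquad\langle g\rangle_\beta=\cK g(x),\qquad\cK=\cR\cP .
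\end{equation}

These operators do not create oscillations. For a bounded, piecewise continuous function $w$ of a given period, let $\cN(w)$ be its number of sign changes per period, that is, the largest number of points on the corresponding circle at which $w$ is alternately positive and negative. We claim that
\begin{equation}
\label{eq:vd}
\cN(\cP w)\le\cN(w),\qquad\cN(\cR w)\le\cN(w)
\end{equation}
for (\ref{eq:gauss}), and for (\ref{eq:gas}) when $b$ is an integer.

This is a known property of P\'olya frequency densities~\cite{Mairhuber1959}, and the proof is short. Let $e_0,e_1,\dots$ be independent unit exponential variables. If $u(x)=\langle w(x+te_0)\rangle$ with $t\ne0$, then $(e^{-x/t}u)'=-e^{-x/t}w/t$. Integrating between consecutive points at which $u$ alternates in sign shows that $\cN(u)\le\cN(w)$. The inequality is inherited by shifted sums of independent variables of this kind. It also passes to limits in distribution that have a density, because the averages then converge pointwise and a strict alternation of the limit is eventually shared by the sequence. Finally,
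\begin{equation}
\ln B_{z,n}=-\sum_{j=0}^{n-1}\frac{e_j}{z+j},\qquad\ln X_z=\lim_{n\to\infty}\big(\ln n+\ln B_{z,n}\big)
\end{equation}
in distribution, which covers all the factors in (\ref{eq:factor}). By the central limit theorem, normal densities have the property as well.

We call a pair $(p,R)$ \emph{admissible} if (\ref{eq:vd}) holds for every period, both densities have a finite mean, $p$ is absolutely continuous with integrable derivative, its Fourier transform $\hat p$ has no real zeros, and $K>0$ everywhere. The model (\ref{eq:gauss}) is admissible for all $a>0$, and so is (\ref{eq:gas}) for all $a>0$ and integer $b\ge2$. Any two normal densities also form an admissible pair.

\section{The exact distance at finite size}
\label{sec:exact}

For $0<h<L$, let $v_{h,L}(y)$ be equal to one if $y$ lies within $h/2$ of an integer multiple of $L$, and to zero otherwise. In the models above it selects a geometric progression of energy bands. We will prove that, \emph{for every admissible pair and every $\Lambda=1+2\eta\ge1$,}
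\begin{equation}
\label{eq:main}
D(\Lambda)=\sup_{0<h<L}\Big[\max_x\cP v_{h,L}-(1+\eta)\max_x\cK v_{h,L}+\eta\min_x\cK v_{h,L}\Big].
\end{equation}
The optimization over all temperature distributions is thus removed. The functions that remain are explicit. With $k=2\pi/L$ and $\alpha=\pi h/L$, the Fourier series of $v_{h,L}$ gives
\begin{equation}
\label{eq:fourier}
\cP v_{h,L}(x)=\frac{\alpha}{\pi}+\frac2\pi\sum_{j\ge1}\frac{\sin j\alpha}{j}\,\mathrm{Re}\big[\hat p(jk)\,e^{ijkx}\big],\qquad\hat p(k)\defeq\int dy\,p(y)e^{iky},
\end{equation}
and the same holds for $\cK$ with $\hat K(k)=\Gamma(a+ik)/\Gamma(a)$. Up to a translation, which does not affect (\ref{eq:main}), the two models have
\begin{equation}
\label{eq:phat}
\hat p(k)=\frac{\Gamma(a+ik)\,\Gamma(a+b)}{\Gamma(a)\,\Gamma(a+b+ik)}\qquad\text{and}\qquad\hat p(k)=\frac{\Gamma\big(\tfrac{a+ik}{2}\big)}{\Gamma\big(\tfrac a2\big)},
\end{equation}
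respectively.

\subsection{Reduction to a single observable}

By the minimax theorem~\cite{Sion1958}, the infimum and supremum of a function on a product of two convex sets can be exchanged if the function is affine and continuous in each argument and one of the sets is compact. This applies to (\ref{eq:D}), since the set $0\le g\le1$ is compact in the weak-$*$ topology of $L^\infty$ and the bracket is the integral of $g$ against an integrable function. The best bound of the form (\ref{eq:weak}) is therefore exact,
\begin{equation}
\label{eq:dual}
D(\Lambda)=\sup_{0\le g\le1}J(g),\qquad J(g)\defeq\cP g(0)-(1+\eta)\sup\cK g+\eta\inf\cK g .
\end{equation}
Taking for $g$ the translates of $v_{h,L}$ shows that $D(\Lambda)$ is at least the right-hand side of (\ref{eq:main}). It remains to show that no other observable does better.

We may restrict (\ref{eq:dual}) to continuous $g$. Indeed, averaging $g$ over a short interval does not enlarge the range $[\inf\cK g,\sup\cK g]$, and it changes $\cP g(0)$ arbitrarily little because $\cP g$ is continuous. Since $J(\tfrac12+t(g-\tfrac12))=tJ(g)$ for $0<t<1$, we may also assume that $\epsilon\le g\le1-\epsilon$ for some $\epsilon>0$.

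\subsection{Comparison with periodic bands}

Write $v=v_{h,L}$, and let $g$ be continuous with period $nL$ for some integer $n\ge1$, with $0<g<1$. The key step is the implication
\begin{equation}
\label{eq:compare}
\min\cK v<\cK g(x)<\max\cK v\ \text{ for all }x\qquad\Longrightarrow\qquad\max\cP g<\max\cP v .
\end{equation}

Suppose that the hypothesis holds and the conclusion fails. The function $\cK v=\cR\cP v$ is not constant, so neither is $\cP v$. Their common mean $\bar v=h/L$ lies strictly between the extremes of each. Hence $\bar v+t(g-\bar v)$ satisfies the same assumptions as $g$ for $0<t\le1$, and after replacing $g$ by one of these functions we have $\max\cP g=\max\cP v$. Translate $v$ so that both maxima occur at the same point $x_0$, and define
\begin{equation}
w\defeq v-g,\qquad u\defeq\cP w .
\end{equation}
Both $\cP v$ and $\cP g$ are continuously differentiable, because $p'$ is integrable. Therefore
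\begin{equation}
\label{eq:double}
u(x_0)=u'(x_0)=0 .
\end{equation}

We count sign changes over the period $nL$. The function $w$ is bounded away from zero, positive on the bands and negative between them. Thus $\cN(w)=2n$, and this remains true after any uniformly small perturbation. On the other hand, $\cR u=\cK v-\cK g$ is positive at the maxima of $\cK v$ and negative at its minima, so (\ref{eq:vd}) gives $\cN(u)\ge2n$. Choose $2n$ points on the circle at which $u$ alternates strictly in sign. The point $x_0$ lies between two consecutive ones, $x'<x_0<x''$. Let $\sigma$ be the sign of $u(x')$.

Since $\hat p$ has no zeros, there is a sinusoid $\psi$ of period $nL$ with $\cP\psi(x)=\sin\big(2\pi(x-x_0)/(nL)\big)$. For small $\xi>0$ the function $\cP(w+\sigma\xi\psi)$ keeps its signs at the $2n$ chosen points. By (\ref{eq:double}) it vanishes at $x_0$ with a slope of sign $\sigma$. Its signs at $x'$, just before $x_0$, just after $x_0$ and at $x''$ are then $\sigma,-\sigma,\sigma,-\sigma$. Consequently
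\begin{equation}
2n+2\le\cN\big(\cP(w+\sigma\xi\psi)\big)\le\cN(w+\sigma\xi\psi)=2n,
\end{equation}
a contradiction. This proves (\ref{eq:compare}).

\subsection{Arbitrary observables}

We first check that for any $0<m<M<1$ there are bands with $\min\cK v=m$ and $\max\cK v=M$. Both extremes depend continuously on $(h,L)$. Because $K>0$, at fixed $L$ the maximum increases strictly from $0$ to $1$ with $h$. It therefore equals $M$ at a unique width $h(L)$, which is continuous in $L$. As $L\to0$, the difference between the extremes is at most $L\int|K'|$, so the minimum tends to $M$. As $L\to\infty$, the width $h(L)$ stays bounded, since no interval of that length has probability greater than $M$ under $K$. Then $\cK v(L/2)\to0$, and the minimum tends to zero. It takes the value $m$ for some intermediate $L$.

Now let $g$ be continuous with $\epsilon\le g\le1-\epsilon$, and put $m=\inf\cK g$ and $M=\sup\cK g$. Given $0<\zeta<\epsilon$, choose $v=v_{h,L}$ such that the extremes of $\cK v$ are $m-\zeta$ and $M+\zeta$. For $\ell=nL$ set $\chi(y)=\cos^2(\pi y/\ell)$, and let $g_\ell$ be the function of period $\ell$ defined by
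\begin{equation}
\label{eq:cutoff}
g_\ell(y)\defeq m+\chi(y)\,\big(g(y)-m\big),\qquad|y|\le\ell/2 .
\end{equation}
It is continuous, with $\epsilon\le g_\ell\le1-\epsilon$. For $|x|\le\ell/2$ and all $y$,
\begin{equation}
\label{eq:lip}
\Big|g_\ell(x+y)-m-\chi(x)\big(g(x+y)-m\big)\Big|\le\frac{2\pi|y|}{\ell}.
\end{equation}
If $|x+y|\le\ell/2$ this follows from $|\chi'|\le\pi/\ell$. Otherwise $\chi$ has a zero between $x$ and $x+y$, so that both $\chi(x)$ and $\chi(x+y)$ are at most $\pi|y|/\ell$.

Integrating (\ref{eq:lip}) against $K$ and against $p$ shows that $\cK g_\ell$ stays within $O(1/\ell)$ of the interval $[m,M]$, and that $\cP g_\ell(0)=\cP g(0)+O(1/\ell)$. For large $n$ we can then apply (\ref{eq:compare}) to $g_\ell$, and the limit $n\to\infty$ gives $\cP g(0)\le\max\cP v$. Hence
\begin{equation}
J(g)\le\max\cP v-(1+\eta)\max\cK v+\eta\min\cK v+\Lambda\zeta .
\end{equation}
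Since $\zeta$ is arbitrary, this completes the proof of (\ref{eq:main}).

\section{Explicit bounds for small systems}

In both models $D(\Lambda)\to0$ as $\Lambda\to\infty$. This follows from Wiener's theorem, by which the translates of $K$ span a dense subspace of $L^1$ when $\hat K$ has no real zeros. We now limit the speed of this decay in closed form.

Using $g=\tfrac12[1+\cos(ky-\varphi)]$ in (\ref{eq:weak}), with $\varphi$ the phase of $\hat p(k)$, we get
\begin{equation}
D(\Lambda)\ge\tfrac12|\hat p(k)|\,\big(1-\Lambda|\hat R(k)|\big).
\end{equation}
Suppose that $|\hat R|\le|\hat p|^s$ for all $k$ and some $s>0$. As $|\hat p|$ takes every value in $(0,1]$, it follows that
\begin{equation}
\label{eq:bound}
D(\Lambda)\ge\tfrac12A_s(\Lambda),\qquad A_s(\Lambda)\defeq\max_{u>0}\big(u-\Lambda u^{1+s}\big)=\frac{s}{1+s}\big[(1+s)\Lambda\big]^{-1/s},
\end{equation}
the maximum being reached at $u=[(1+s)\Lambda]^{-1/s}<1$.

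To find $s$, fix $k\neq0$ and use the product formula for the gamma function,
\begin{equation}
\lambda(z)\defeq-\ln\left|\frac{\Gamma(z+ik)}{\Gamma(z)}\right|=\sum_{n\ge0}f(z+n),\qquad f(t)\defeq\frac12\ln\Big(1+\frac{k^2}{t^2}\Big).
\end{equation}
Let $z\ge1$. The function $-f'(t)=k^2/(t^3+k^2t)$ is convex for $t>0$, so its value at $z+n$ is at most its integral over the unit interval centered there. This gives $-\lambda'(z)\le f(z-\tfrac12)$. Moreover $t^2f(t)$ is increasing, so
\begin{equation}
\lambda(z)\ge\big(z-\tfrac12\big)^2f\big(z-\tfrac12\big)\sum_{n\ge0}\frac1{(z+n)^2}\ge\frac{(z-\tfrac12)^2}{z}f\big(z-\tfrac12\big)\ge(z-1)f\big(z-\tfrac12\big).
\end{equation}
The two inequalities show that $(z-1)\lambda(z)$ is nondecreasing.

For the ideal gas, (\ref{eq:phat}) gives $|\hat p|=e^{\lambda(a+b)-\lambda(a)}$ and $|\hat R|=e^{-\lambda(a+b)}$, and the monotonicity reads $b\lambda(a+b)\ge(a-1)[\lambda(a)-\lambda(a+b)]$. For the Gaussian ensemble, with $k/2$ in place of $k$, we have $|\hat p|=e^{-\lambda(a/2)}$ and $|\hat R|=e^{-\lambda((a+1)/2)}$. We conclude that (\ref{eq:bound}) holds for all $\Lambda\ge1$ with
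\begin{equation}
s=\frac{a-1}{b}\quad\text{(ideal gas, $a>1$)},\qquad s=\frac{a-2}{a-1}\quad\text{(Gaussian ensemble, $a>2$)}.
\end{equation}
This bound does not use (\ref{eq:vd}), so here $b$ need not be an integer.

\section{Thermodynamic limit at a fixed ratio of heat capacities}
\label{sec:limit}

We now drop the assumption of constant heat capacity. Consider any sequence of targets and environments indexed by $N$. The spectra may be discrete, in which case the integral in (\ref{eq:D}) is a sum. Let $E_N$ and $\sigma_N^2$ be the canonical mean and variance of the target energy at a reference inverse temperature $\beta_N$. In this section we use the variables
\begin{equation}
y\defeq\frac{E-E_N}{\sigma_N},\qquad x\defeq(\beta_N-\beta)\,\sigma_N .
\end{equation}
We assume that the heat capacity $C=(\beta_N\sigma_N)^2$ of the target diverges, that $\ln\rho$ is a concave function of $E$ (possibly taking the value $-\infty$), and that for every real $x$ and $y$
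\begin{subequations}
\label{eq:hyp}
\begin{align}
\label{eq:hypa}
M_N(x)&\defeq\langle e^{xy}\rangle_{\beta_N}\longrightarrow e^{x^2/2},\\
\label{eq:hypb}
W_N(y)&\defeq\frac{\rho(E_N+\sigma_Ny)}{\rho(E_N)}\,e^{\beta_N\sigma_Ny}\longrightarrow e^{-ry^2/2},
\end{align}
\end{subequations}
with $0<r<\infty$.

Condition (\ref{eq:hypa}) states that the canonical fluctuations are Gaussian. By Taylor's theorem it holds whenever $\beta_N$ has a positive limit near which $N^{-1}\partial_\beta^2\ln Z$ converges uniformly to a positive continuous function. Condition (\ref{eq:hypb}) is the second-order expansion of the entropy of an environment with inverse temperature $\beta_N$ and heat capacity $C_e$. The curvature of that entropy is $-\beta_N^2/C_e$, so that
\begin{equation}
r=\lim_{N\to\infty}\frac{C}{C_e}.
\end{equation}
Both models of Section~\ref{sec:models} satisfy (\ref{eq:hyp}). For (\ref{eq:gas}) one takes $\beta_N=(a+b-1)/E_0$ and finds $r=\lim a/b$. For (\ref{eq:gauss}) the choice $\beta_N=\beta_0\sqrt{2a}$ gives $W_N=e^{-y^2/2}$, so that $r=1$.

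Let $D_N(\Lambda)$ be the distance (\ref{eq:D}) for the $N$-th system. Let $D_\infty(\Lambda;r)$ be the distance for the admissible pair in which $p$ and $K$ are centered normal densities of variances $\tau\defeq1/(1+r)$ and $1$. We will show that, \emph{under these assumptions and for every $\Lambda\ge1$,}
\begin{equation}
\label{eq:limit}
\lim_{N\to\infty}D_N(\Lambda)=D_\infty(\Lambda;r).
\end{equation}

Pointwise convergence of convex or concave functions to a finite limit is locally uniform, so both limits in (\ref{eq:hyp}) are locally uniform. If $x_N\to x$, the canonical generating function $M_N(x_N+t)/M_N(x_N)$ tends to $e^{xt+t^2/2}$. The canonical law of $y$ at $x_N$ therefore converges to $K(y-x)$. In the state $S$, the law of $y$ has density $W_N/\langle W_N\rangle_{\beta_N}$ relative to the canonical law at $\beta_N$. For large $N$ we have $W_N(\pm1)<W_N(0)=1$, so concavity gives $W_N\le1$ outside $[-1,1]$. Thus $W_N$ is uniformly bounded, and the law of $y$ in $S$ converges to $p$.

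For the upper bound, take a nearly optimal measure $\mu(dx)$ for the normal pair. We may assume it is supported in some interval $[-X,X]$, since moving its tails to the endpoints preserves the total weight, does not increase $\|\mu\|$, and changes the error arbitrarily little for large $X$. For large $N$ this interval contains only positive temperatures, and the error of $\mu$ for the $N$-th system is
\begin{equation}
\frac12\left\langle\,\left|\frac{W_N(y)}{\langle W_N\rangle_{\beta_N}}-\int\mu(dx)\frac{e^{xy}}{M_N(x)}\right|\,\right\rangle_{\beta_N}.
\end{equation}
The function being averaged converges locally uniformly. It is bounded by a multiple of $e^{X|y|}$, which is uniformly integrable by (\ref{eq:hypa}). The error thus converges to its value for the normal pair, and $\limsup D_N\le D_\infty$.

For the lower bound, take a continuous $g$ that is nearly optimal in (\ref{eq:dual}) for the normal pair. Replace it by (\ref{eq:cutoff}) for $|y|\le\ell/2$ and by the constant $m$ elsewhere. The cutoff has slope at most $\pi/\ell$, so this lowers $J(g)$ by at most $O(1/\ell)$. Now consider any sequence of temperatures, and pass to a subsequence along which $x_N$ has a finite or infinite limit. If the limit $x$ is finite, then $\langle g\rangle_\beta\to\cK g(x)$. If it is infinite, then $y$ leaves every bounded interval in probability, because its canonical law is stochastically increasing in $x$. In that case $\langle g\rangle_\beta\to m=\cK g(\pm\infty)$. All limit points of $\langle g\rangle_\beta$ therefore lie in $[\inf\cK g,\sup\cK g]$, while $\langle g\rangle_S\to\cP g(0)$. From (\ref{eq:weak}) we obtain $\liminf D_N\ge J(g)$, which proves (\ref{eq:limit}).

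To evaluate the limit we use (\ref{eq:main}). By Jacobi's triple product, the periodized normal density $K_L(y)\defeq\sum_nK(y+nL)$ is a strictly increasing function of $\cos ky$, where $k=2\pi/L$. For $0\le x\le L/2$ we have $\cos k(x+h/2)\le\cos k(x-h/2)$, and hence $(\cK v)'(x)=K_L(x+h/2)-K_L(x-h/2)\le0$. The even function $\cK v$ thus has its maximum at $0$ and its minimum at $L/2$, and the same is true of $\cP v$. Inserting (\ref{eq:fourier}) in (\ref{eq:main}) gives
\begin{equation}
\label{eq:universal}
D_\infty(\Lambda;r)=\sup_{k>0,\ 0<\alpha<\pi}\ \frac2\pi\sum_{j\ge1}\frac{\sin j\alpha}{j}\left[\exp\Big(-\frac{j^2k^2}{2(1+r)}\Big)-\Lambda_j\exp\Big(-\frac{j^2k^2}{2}\Big)\right],
\end{equation}
where $\Lambda_j=\Lambda$ for odd $j$ and $\Lambda_j=1$ for even $j$. The two Hamiltonians enter only through $r$.

For $\Lambda=1$ the value is elementary. The interval on which $p>K$ is $y^2<\ln(1+r)/r$, and using its indicator in (\ref{eq:dual}) gives a lower bound equal to the error of the single canonical ensemble at $x=0$. Therefore
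\begin{equation}
D_\infty(1;r)=\erf\sqrt{\frac{(1+r)\ln(1+r)}{2r}}-\erf\sqrt{\frac{\ln(1+r)}{2r}} .
\end{equation}
This endpoint of the curve (\ref{eq:universal}) is the distance between two normal laws that appears, for independent variables, in the work of Diaconis and Freedman~\cite{Diaconis1988}.

\section{The cost of negative weights}

For the normal pair $\hat R=\hat p^{\,r}$, so (\ref{eq:bound}) gives $D_\infty(\Lambda;r)\ge\tfrac12A_r(\Lambda)$ for every $\Lambda\ge1$. We now show that this has the correct order, and that the exact prefactor is $2/\pi$:
\begin{equation}
\label{eq:decay}
D_\infty(\Lambda;r)\sim\frac{2}{\pi}\,\frac{r}{1+r}\,\big[(1+r)\Lambda\big]^{-1/r}\qquad(\Lambda\to\infty).
\end{equation}

Call $F(k,\alpha)$ the expression under the supremum in (\ref{eq:universal}). Fix $k_0$ large enough that $\epsilon_0\defeq\sum_{j\ge2}e^{-\tau(j^2-1)k_0^2/2}<1$, and put $L_0=2\pi/k_0$. We first discard the wide bands, $L\ge L_0$. Write $\osc$ for the maximum minus the minimum. Since $\max\cK v\ge\bar v\ge\min\cP v$,
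\begin{equation}
\label{eq:osc}
F\le\osc\cP v-\eta\,\osc\cK v .
\end{equation}
Both oscillations are unchanged under $h\to L-h$, so let $h\le L/2$. The periodization of $p$ is at most $p(0)+1/L_0$, so $\osc\cP v$ is at most a constant times $\min(h,1)$. On the other hand,
\begin{equation}
\osc\cK v=2\int_0^{h/2}dy\,\big[K_L(y)-K_L(L/2-y)\big].
\end{equation}
The integrand is nonnegative, and for $y\le L_0/8$ it is at least $K_L(L_0/8)-K_L(3L/8)$. This last quantity is positive and continuous in $L\ge L_0$ and tends to $K(L_0/8)>0$, so it is bounded away from zero. Thus $\osc\cK v$ is at least a positive constant times $\min(h,1)$. The constants depend only on $L_0$ and $r$, and (\ref{eq:osc}) shows that $F\le0$ for all $L\ge L_0$ once $\eta$ is large enough.

For $k\ge k_0$ the first harmonic dominates. Put $u=e^{-\tau k^2/2}$, so that $e^{-k^2/2}=u^{1+r}$. Using $|\sin j\alpha|\le j\sin\alpha$ in the terms with $j\ge2$,
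\begin{equation}
\Big|F-\frac2\pi\sin\alpha\,\big(u-\Lambda u^{1+r}\big)\Big|\le\frac2\pi\,\epsilon_0\sin\alpha\,\big(u+\Lambda u^{1+r}\big).
\end{equation}
We maximize the resulting upper bound over $u$ and $\alpha$. We evaluate the lower bound at $\alpha=\pi/2$ and $u=[(1+r)\Lambda]^{-1/r}$, which corresponds to $k\ge k_0$ for large $\Lambda$. For all sufficiently large $\Lambda$ this gives
\begin{equation}
1-\frac{2+r}{r}\,\epsilon_0\le\frac{D_\infty(\Lambda;r)}{\tfrac2\pi A_r(\Lambda)}\le\frac{(1+\epsilon_0)^{1+1/r}}{(1-\epsilon_0)^{1/r}} .
\end{equation}
Since $\epsilon_0\to0$ as $k_0\to\infty$, we have proved (\ref{eq:decay}).

As $D_\infty$ is nonincreasing in $\Lambda$, the relation can be inverted. The least total weight that achieves an error $D$ in the thermodynamic limit is
\begin{equation}
\label{eq:cost}
\Lambda(D)\sim\frac{r^r}{(1+r)^{1+r}}\left(\frac{2}{\pi D}\right)^{r}\qquad(D\to0).
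\end{equation}
Take for example the Gaussian ensemble of Ref.~\cite{Davis2022}, or one of two identical halves of an isolated system, both of which have $r=1$. Every superstatistical model then misjudges the probability of some event by at least $D_\infty(1;1)\approx0.166$. With signed weights the error is at least $1/(8\Lambda)$, and it is asymptotic to $1/(2\pi\Lambda)$. An accuracy of one percent needs $\Lambda\ge12.5$, that is, a negative weight of at least $5.75$.

\section{Concluding remarks}

The failure of superstatistics in a finite environment has an exact size, and in the systems studied here no bounded amount of negative weight removes it. For targets of constant heat capacity the smallest error is given by (\ref{eq:main}) at every particle number, and it is fully revealed by observables that select bands periodic in the logarithm of the energy. For large systems with Gaussian fluctuations it follows the universal curve (\ref{eq:universal}). The ratio of heat capacities then has a second meaning, as the exponent in (\ref{eq:cost}) that measures how much cancellation between canonical ensembles is needed to imitate the environment.

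The finite-size equality relies on (\ref{eq:vd}), which for the ideal gas we have shown only for integer $b$. For other values we have the bound (\ref{eq:bound}) and the limit (\ref{eq:limit}). In (\ref{eq:decay}) and (\ref{eq:cost}) the thermodynamic limit is taken first. Targets at a phase transition, where (\ref{eq:hypa}) can fail, are not covered.

\end{document}
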